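\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\D}{\mathbb D}
\newcommand{\pto}{\stackrel{\P}{\to}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Recovering Small Communities at the\\ Information-Theoretic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
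\maketitle

\begin{abstract}
We consider the planted partition model with any number of communities of any sizes. G\"osgens and Dreveton proved that a common-neighbor rule recovers communities of size at least $s$ when $p^2s$ is at least logarithmic, $q\ll n^{-4/5}$, and the sizes obey a second-moment bound. We give a polynomial-time algorithm for which the relevant quantity is the internal degree $ps$. It achieves \emph{exact recovery} when $ps\ge(1+\eta)\log n$, \emph{almost exact recovery} when $ps\to\infty$, and \emph{weak recovery} when $ps$ exceeds a constant. We prove matching impossibility results for the first two tasks. The second-moment bound is removed, and $q$ is restricted only by a polynomial gap to $p$ and by a log-density condition. For communities smaller than $\sqrt n$, this condition is the conjectured computational barrier, up to an arbitrarily small slack in the exponent. In the sparse block model with $n^\chi$ communities, we obtain weak recovery whenever $d\lambda^{1/\chi}>1$. This removes a factor $C(\log d)^2$ from a theorem of Chin, Mossel, Sohn and Wein, and answers a question of Carpentier, Giraud and Verzelen. We also determine the exact and almost exact recovery thresholds for \emph{power-law} community sizes.
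\end{abstract}

\section{Introduction}

In the planted partition model (PPM), $n$ vertices are split into hidden communities. Two vertices are adjacent with probability $p_n$ if they share a community, and with probability $q_n$ if they do not. For a bounded number of communities of linear size, the threshold for exact recovery is known and is attained by efficient algorithms \cite{ABH,AS,MNS}. Much less is known when the communities are numerous, small and of very different sizes.

G\"osgens and Dreveton \cite{GD} obtained recovery guarantees in this generality. Their algorithm, Diamond Percolation, keeps the edges that lie in two triangles and returns the connected components. Because it looks only at common neighbors, it needs dense communities. Their theorems for communities of growing size $s$ require an internal degree $p_ns$ above $\sqrt s$, although such a community is already connected at degree about $\log s$. They also require $q_n\ll n^{-4/5}$ and a moment bound that limits the large communities.

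This paper closes the gap between $\sqrt s$ and the true threshold. We introduce an algorithm, \emph{Path Percolation}, that joins two vertices when they are connected by several disjoint paths which are short relative to the growth of the graph around them. The table compares the guarantees. In it, $s_n$ is a lower bound on the sizes of the communities to be recovered, $m_T$ is the number of intra-community pairs, and $S_n$ is the community size of a random vertex. The constants $\eps,\eta>0$ may be arbitrarily small, and $D_0$ depends only on $\eps$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
 & Diamond Percolation \cite{GD} & Path Percolation\\ \hline
exact & $p_n^2s_n\ge(1+o(1))\log\E[m_T]$ & $p_ns_n\ge(1+\eta)\log n$\\
almost exact & $p_n^2s_n\ge(2+o(1))\log s_n$ & $p_ns_n\to\infty$\\
weak, $s_n\to\infty$ & $p_n^2s_n\ge(2+o(1))\log s_n$ & $p_ns_n\ge D_0$\\ \hline
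sparsity & $q_n\ll n^{-4/5}$ and & $q_n\le n^{-\eps}p_n$ and\\
 & $n^2\E[S_n^2]p_n^2q_n^3\to0$ & $\frac{\log(nq_n)}{\log n}\le(1-\eps)\frac{\log(p_ns_n)}{\log s_n}$
\end{tabular}
\end{center}

Our full condition for exact recovery is finer than the one in the table. It asks that $p_n$ exceed, by a factor $1+\eta$, the value at which every vertex of a non-singleton community acquires a neighbor in that community. We prove converses for exact and almost exact recovery, valid for all estimators. A single version of the algorithm, whose only input is the graph, covers every case of the exact and almost exact recovery theorems of \cite{GD}.

The results also improve on what is known for balanced communities. With $n^\chi$ communities, constant average degree $d$, and a fraction $\lambda$ of internal edges, Chin, Mossel, Sohn and Wein \cite{CMSW} achieve weak recovery when $d\lambda^{1/\chi}>C(\log d)^2$. We need only $d\lambda^{1/\chi}>1$. For some parameters this is strictly below the candidate for the exact computational threshold put forward in \cite{CGV}.

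The main technical tool is a refinement theorem: the algorithm does not merge different communities, whatever their sizes and whatever the value of $p_n$. It follows from a switching argument. This theorem lets us search for links in polynomially many subgraphs at once, and it then suffices to show that each community is visible in one of them.

As an application, we find the thresholds for exact and almost exact recovery of the power-law partitions of \cite{GD}. The price for all these results is speed. Our running time is a polynomial of large degree, whereas Diamond Percolation is a practical method.

\medskip\noindent
\textbf{Notation.} For a graph $H$ and a vertex set $X$, we write $H[X]$ for the induced subgraph and $\Gamma_H(X)$ for the set of vertices with a neighbor in $X$. The subgraph induced by the vertices of degree at most $\Delta$ in $H$ is $H^{\le\Delta}$. The Erd\H os--R\'enyi graph is $\ER(s,p)$. A vertex pair is \emph{internal} if it lies within a community, and \emph{external} otherwise. We write $C\preceq T$ if each block of the partition $C$ lies in a block of $T$. Logarithms are natural, and w.h.p.\ means with probability tending to one. We often drop the subscript $n$.

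\medskip\noindent
\textbf{Structure of the paper.} Section~\ref{sec:setting} gives the setting and reviews earlier work. Section~\ref{sec:algo} describes the algorithm and the two tools used to analyze it. Section~\ref{sec:recovery} states the recovery theorems, Section~\ref{sec:power} applies them to power-law partitions, and Section~\ref{sec:discussion} discusses what remains open. The appendices contain the proofs for Sections~\ref{sec:algo} and~\ref{sec:recovery}.

\section{Problem Setting}\label{sec:setting}

Let $T_n$ be a possibly random partition of $[n]$, whose blocks we call communities. Given $T_n$, the graph $G_n=([n],E)$ contains each internal pair with probability $p_n$ and each external pair with probability $q_n$, independently. An estimator observes $G_n$ and returns a partition $C_n$.

\subsection{Recovery Criteria}

We use the criteria of \cite{GD}. Let $N=\binom n2$. Let $m_C$ be the number of pairs lying within a block of $C$, and let $m_{CT}$ be the number of pairs lying within a block of both $C$ and $T$. The correlation coefficient \cite{GTP} is
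\[
\rho(C,T)=\frac{m_{CT}N-m_Cm_T}{\sqrt{m_C(N-m_C)\,m_T(N-m_T)}},
\]
which we set to $0$ when the denominator vanishes. An estimator achieves
\begin{itemize}
\item \emph{exact recovery} if $C_n=T_n$ w.h.p.;
\item \emph{almost exact recovery} if $\rho(C_n,T_n)\pto1$;
\item \emph{weak recovery} if $\rho(C_n,T_n)\ge\rho_0$ w.h.p., for some constant $\rho_0>0$.
\end{itemize}
If $C\preceq T$ and $0<m_T<N$, then $m_{CT}=m_C$, and so
\begin{equation}\label{eq:rho}
\rho(C,T)=\sqrt{\frac{m_C}{m_T}\cdot\frac{N-m_T}{N-m_C}}\ \ge\ \sqrt{\frac{m_C}{m_T}\Big(1-\frac{m_T}N\Big)}.
\end{equation}

\subsection{Random Partitions}

The fraction of internal pairs that belong to communities of size at least $s$ is denoted by
\[
f_n(s)=\frac1{m_{T_n}}\sum_{K\in T_n:\,|K|\ge s}\binom{|K|}2.
\]
We write $1\ll m_T\ll n^2$ when $m_{T_n}\pto\infty$ and $m_{T_n}/n^2\pto0$. A random partition is \emph{exchangeable} if its law is invariant under permutations of $[n]$. Only our impossibility results need this property.

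Two exchangeable families serve as examples. A \emph{balanced} partition has $k_n$ uniformly placed communities of size $s_n$, and any remaining vertices are singletons. In a \emph{multinomial} partition, the vertices draw independent labels from a common distribution on $[k_n]$.

\subsection{Related Works}\label{sec:related}

\textbf{Exact recovery.} For communities of equal size, Chen and Xu \cite{CX} locate the threshold up to a constant factor. Their convex relaxation requires $p_ns_n\ge C\log n$ with an unspecified constant $C$. Jalali, Han, Dumitriu and Fazel \cite{JHDF} extend the convex approach to unequal sizes, assuming that the sum of the squared sizes is known. The minimax rates of Zhang and Zhou \cite{ZZ} give the sharp constant for $n^{o(1)}$ nearly equal communities. We know of no earlier efficient algorithm that attains the sharp constant for polynomially many communities of unequal sizes.

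\medskip\noindent
\textbf{Weak recovery.} Consider uniform labels on $k_n=n^\chi$ communities, with constant average degree $d$ and internal degree $d\lambda$. Chin et al.\ \cite{CMSW} give efficient algorithms above the Kesten--Stigum bound $d\lambda^2>1$ and, for $\chi>1/2$, when $d\lambda^{1/\chi}>C(\log d)^2$. They leave the removal of the logarithmic factor open. They also prove that weak recovery is impossible when $d\lambda<1$.

\medskip\noindent
\textbf{The computational barrier.} For uniform labels with $s_n=n/k_n\le\sqrt n$, Carpentier, Giraud and Verzelen \cite{CGV,CGV2} show that low-degree polynomials fail when $p_n-q_n$ is below $q_n^{\log s_n/\log n}$ by a polylogarithmic factor. When $q_n$ is a rational power of $n$, they recover the communities a polylogarithmic factor above this value, by counting motifs chosen according to the parameters. For a single planted dense subgraph, the same barrier is the log-density threshold of Bhaskara, Charikar, Chlamt\'a\v c, Feige and Vijayaraghavan \cite{BCCFV}.

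\medskip\noindent
\textbf{Borrowed ideas.} The plan of proving that the output refines $T_n$ and then counting recovered pairs comes from \cite{GD}, and our disjoint paths generalize their two common neighbors. The hair and backbone steps below adapt the caterpillars of \cite{BCCFV}. The final vote uses the leave-one-out device of Gao, Ma, Zhang and Zhou \cite{GMZZ}. Lemma~\ref{lem:expansion} is a standard pruning argument for expanders; see \cite{Kri}.

\section{Theoretical Framework and Algorithm}\label{sec:algo}

Throughout, we fix a tolerance $\eps\in(0,1/4]$ and set
\[
b=\lceil16/\eps^2\rceil,\qquad R=b^2,\qquad\kappa=\lceil10R/\eps\rceil,\qquad\D_n=\{1,\tfrac12,\tfrac14,\dots\}\cap[n^{-2},1].
\]

\subsection{Path Percolation}

For a vertex $u$ of a graph $H$, let $w_i(u)$ be the number of self-avoiding paths of length at most $i$ that start at $u$. In particular $w_0(u)=1$.

\begin{definition}
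Distinct vertices $u,v$ are \emph{$M$-linked in $H$} if, for some $L\ge1$, they are joined by $\kappa$ edge-disjoint paths of length at most $L$, and
\begin{equation}\label{eq:link}
w_i(u)\,w_{L-1-i}(v)\le M\qquad\text{for all }0\le i<L.
\end{equation}
\end{definition}

Condition \eqref{eq:link} says that few vertex pairs could have completed such a path. If $M\ll1/q$, external edges are therefore unlikely to do so.

In a dense graph, or near a large community, \eqref{eq:link} may also fail for internal pairs. We therefore test it in many subgraphs. Give every vertex pair a uniform \emph{color} in $\{0,\dots,R+1\}$ and a uniform \emph{mark} in $[0,1]$, all independently. Fix $V\subseteq[n]$. For $\sigma\in\D_n$, let $G_{t,\sigma}$ be the graph on $V$ formed by the edges of $G[V]$ that have color $t$ and mark at most $\sigma$.

\begin{definition}
A \emph{window of depth $t\le R$} is the last term of a sequence $W_0,\dots,W_t$ built as follows. The set $W_0$ is either $V$ or a ball of $G_{0,1}^{\le\Delta}$ for some $\Delta\in[n]$. For $i\ge1$, we choose $\sigma\in\D_n$, put $F=G_{i,\sigma}$, and make one of two steps:
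\begin{itemize}
\item a \emph{hair step}: $W_i=W_{i-1}\cap\Gamma_F(v)$, for some $v\in V$;
\item a \emph{backbone step}: for some $j<i$ and $\Delta\in[n]$, $W_i$ is the union of those sets $\Gamma_F(v)\cap W_j$, $v\in W_{i-1}$, that have at most $\Delta$ elements.
\end{itemize}
\end{definition}

The \emph{test graphs of rate $\sigma$} are the graphs $(G_{R+1,\sigma}[W])^{\le\Delta}$, where $W$ is a window and $\Delta\in[n]$. In addition, $G[V]$ is a test graph of rate $1$. For $\gamma>0$, the \emph{link graph} $\cL_\gamma(V)$ joins $u,v\in V$ if, for some $\sigma\in\D_n$, they are $M$-linked in a test graph of rate $\sigma$ with
\[
M=\frac{n^{-\eps/2}}{\sigma\gamma}.
\]
Decreasing $\gamma$ can only add links.

\begin{algo}[Path Percolation]\label{alg}
The input is a graph $G$ on $[n]$ and a \emph{level} $\gamma\in\D_n$.
\begin{enumerate}
\item Set $G^*=\cL_\gamma([n])$.
\item For each vertex $v$ and each component $A$ of $\cL_\gamma([n]\setminus\{v\})$, count the $G$-neighbors of $v$ in $A$. If there are at least $\kappa+n^{\eps/2}\gamma|A|$ of them, join $v$ to all of $A$ in $G^*$.
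\item Return the partition $C$ into the components of $G^*$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} runs in time $n^{O(\eps^{-5})}$.
\end{lemma}

The level acts as a rough upper bound on $q$, and it may depend on $G$. Two choices involve no model parameter:
\begin{itemize}
\item $\gamma^\circ$, the smallest element of $\D_n$ that is at least $n^{-4/5}$;
\item $\hat\gamma$, the smallest element of $\D_n$ that is at least $\min\{1,(|E|+1)n^{-2}\log n\}$.
\end{itemize}

\subsection{Technical Tools for Studying Algorithm~\ref{alg}}

The first tool excludes false merges. It places no condition on $T_n$ or $p_n$.

\begin{theorem}\label{thm:refine}
Let $q_n\le1/2$. With probability $1-O(1/n)$, the following holds for all $\gamma\in\D_n$ with $\gamma\ge q_n$: all edges of the link graphs computed by Algorithm~\ref{alg} are internal, and $C_n\preceq T_n$.
\end{theorem}

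To find enough links, we need the following assumption on a sequence $s_n\ge2$ and on the level $\gamma_n$ given to the algorithm.

\begin{assumption}[Log-density assumption]\label{ass}
W.h.p.\ $q_n\le\gamma_n\le n^{-\eps}p_n$. Moreover, for large $n$,
\begin{equation}\label{eq:LD}
\frac{\log(nq_n)}{\log n}\le(1-\eps)\,\frac{\log(p_ns_n)}{\log s_n}.
\end{equation}
\end{assumption}

The right side of \eqref{eq:LD} is nondecreasing in $s_n$, so larger communities satisfy it too. With $\eps=0$, the inequality reads $p_n\ge q_n^{\log s_n/\log n}$, which is the barrier of Section~\ref{sec:related}. If $q_n=O(1/n)$ and $s_n\le n$, it holds as soon as $p_ns_n$ exceeds a constant.

\begin{example}\label{ex:GD}
The exact and almost exact recovery theorems of \cite{GD} assume $q_n=o(n^{-4/5})$ and $p_n^2s_n\to\infty$, where $s_n\le n$. The two ratios in \eqref{eq:LD} are then at most $1/5$ and at least $1/2$ respectively, and $p_n\ge n^{-1/2}$. Hence Assumption~\ref{ass} holds with $\eps=1/4$ and $\gamma_n=\gamma^\circ$. Their condition on $\E[S_n^2]$ is not needed.
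\end{example}

The level $\hat\gamma$ adapts to $q_n$ unless some community has nearly linear size.

\begin{lemma}\label{lem:level}
If $q_n\le p_n$, then w.h.p.\ $q_n\le\hat\gamma\le\big(q_n+n^{-2}(p_nm_T+1)\big)\log^2n$. In particular, if $p_n\ge1/n$, $q_n=O(n^{-2\eps}p_n)$ and $m_T=O_\P(n^{2-2\eps})$, then w.h.p.\ $q_n\le\hat\gamma\le n^{-\eps}p_n$.
\end{lemma}

The second tool says that each sufficiently large community is almost entirely linked, regardless of the other communities.

\begin{proposition}\label{prop:giant}
For every $\zeta\in(0,1)$ there is a constant $D_0=D_0(\eps,\zeta)$ with the following property. Let $T$ be a fixed partition, let $q\le\gamma^*:=n^{-\eps}p$, and let $V\subseteq[n]$ have at least $n-1$ elements. Let $K$ be a community with $p|K|\ge D_0$ such that \eqref{eq:LD} holds with $s_n=|K|$. Then there is an event $\cI_K$, determined by the edges, colors and marks inside $K$, such that $\P(\cI_K^c)\le e^{-|K|/\zeta}$ and
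\[
\P\big(\cI_K\text{ holds, but no component of }\cL_{\gamma^*}(V)\text{ contains at least }(1-\zeta)|K|\text{ vertices of }K\big)\le n^{-2}.
\]
\end{proposition}

The proof first finds a window that contains most of $K$ and is so small that, inside it, the external degrees of $K$ are at most of the order of the internal degrees. After thinning and truncation, neighborhoods in this window grow at essentially the same exponential rate as neighborhoods in $K$. Short paths in $K$ then satisfy \eqref{eq:link}.

\section{Recovery of Planted Partitions}\label{sec:recovery}

We treat exact, almost exact and weak recovery in turn. The theorems are proved in Appendix~\ref{app:B}.

\subsection{Exact Recovery}

\begin{theorem}\label{thm:exact}
Let Assumption~\ref{ass} hold with $p_ns_n\to\infty$. Suppose that w.h.p.\ every community is a singleton or has size at least $s_n$. If, for some constant $\eta\in(0,1)$,
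\begin{equation}\label{eq:exact}
\sum_{K\in T_n:\,|K|\ge2}|K|\,\big(1-(1-\eta)p_n\big)^{|K|}\pto0,
\end{equation}
then Algorithm~\ref{alg} achieves exact recovery. In particular, it does so if $\liminf p_ns_n/\log n>1$.
\end{theorem}

The expected number of vertices of $K$ with no neighbor in $K$ is $\mu_K=|K|(1-p_n)^{|K|-1}$. Thus \eqref{eq:exact} says that there are no such vertices, even after $p_n$ is reduced slightly. Conversely, such vertices prevent exact recovery, unless essentially all of them come from one community.

\begin{theorem}\label{thm:exact-lower}
Let $T_n$ be exchangeable and $q_n\le p_n$. Suppose that $\sum_K\mu_K-\max_K\mu_K\pto\infty$, where $K$ ranges over the communities of size at least two. Then $\P(C_n=T_n)\to0$ for every estimator $C_n$.
\end{theorem}

\begin{example}
The exact recovery theorem of \cite{GD} assumes that all non-singleton communities have size at least $s_n$, where $p_n^2s_n\ge\log\E[m_T]+\log\log\E[m_T]+\omega(1)$. For $p\in[0,1]$ we have $1-e^{-p^2}\le2p^2/(2+p^2)\le2p/3$. So for $\eta=1/3$, the sum in \eqref{eq:exact} is w.h.p.\ at most $2m_Te^{-p_n^2s_n}$, which tends to zero in probability. Together with Example~\ref{ex:GD}, this shows that Theorem~\ref{thm:exact} covers their whole regime.
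\end{example}

\begin{example}
Let $T_n$ be balanced with $k_n\ge2$ and $s_n\to\infty$, and put
\[
p_n^*=1-(k_ns_n)^{-1/s_n}.
\]
By Bernoulli's inequality, \eqref{eq:exact} holds if $\liminf p_n/p_n^*>1$, and the divergence condition of Theorem~\ref{thm:exact-lower} holds if $\limsup p_n/p_n^*<1$. We describe two cases with $k_ns_n\sim n$ and level $\hat\gamma$.
\begin{itemize}
\item If $s_n\sim a\log n$, the threshold is $1-e^{-1/a}$. It is attained for every $a>0$ and all $q_n\le n^{-2\eps}$. The theorem in \cite{GD} needs $a\ge1$, $p_n\ge(1+o(1))a^{-1/2}$ and $q_n\ll n^{-4/5}$.
\item If $s_n\sim n^\alpha$ with $0<\alpha<1-2\eps$, the threshold is $n^{-\alpha}\log n$. It is attained whenever $nq_n\le(\log n)^{(1-\eps)/\alpha}$. The theorem in \cite{GD} needs $p_n\ge n^{-\alpha/2}\sqrt{\log n}$.
\end{itemize}
\end{example}

\begin{example}
Let the community sizes be arbitrary numbers between $\log^2n$ and $n$. Let $q_n=O(1/n)$ and $p_n\ge(1+\eta)/\log n$. Then Algorithm~\ref{alg} with $\eps=1/4$ and level $\gamma^\circ$ achieves exact recovery.
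\end{example}

\subsection{Almost Exact Recovery}

Here small communities are allowed, provided that they contain a vanishing share of the internal pairs.

\begin{theorem}\label{thm:almost}
Let Assumption~\ref{ass} hold and let $1\ll m_T\ll n^2$. If $p_ns_n\to\infty$ and $f_n(s_n)\pto1$, then Algorithm~\ref{alg} achieves almost exact recovery.
\end{theorem}

The concentration and soft minimum size assumptions of \cite{GD} imply $1\ll m_T\ll n^2$ and, by Markov's inequality, $f_n(s_n)\pto1$. By Example~\ref{ex:GD}, Theorem~\ref{thm:almost} therefore covers the whole regime of their almost exact recovery theorem. The divergence of the internal degree is necessary.

\begin{theorem}\label{thm:almost-lower}
Let $T_n$ be exchangeable with $1\ll m_T\ll n^2$. Suppose that there are constants $A,\eta>0$ such that $q_n\le p_n\le1-\eta$ and w.h.p.\ $f_n(A/p_n)\le1-\eta$. Then no estimator achieves almost exact recovery.
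\end{theorem}

\begin{example}
Let $T_n$ be balanced with $1\ll s_n\le n^{1-2\eps}$. Let $q_n=O(1/n)$ and $q_n\le p_n$. Then almost exact recovery is possible if and only if $p_ns_n\to\infty$, in which case Algorithm~\ref{alg} with level $\hat\gamma$ achieves it.
\end{example}

\subsection{Weak Recovery}

We give two results. The first applies to all partitions, and $s_n$ may be bounded.

\begin{theorem}\label{thm:weak}
For every $\zeta\in(0,1)$ there is a constant $D_0=D_0(\eps,\zeta)$ such that the following holds. If Assumption~\ref{ass} holds with $p_ns_n\ge D_0$, and $1\ll m_T\ll n^2$, then Algorithm~\ref{alg} satisfies
\[
\rho(C_n,T_n)\ge\sqrt{(1-\zeta)f_n(s_n)}-o_\P(1).
\]
In particular, it achieves weak recovery if w.h.p.\ $f_n(s_n)$ exceeds a positive constant.
\end{theorem}

The second result replaces $D_0$ by an explicit value when all expected degrees are bounded.

\begin{theorem}\label{thm:sparse}
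Let $\alpha\in(0,1)$, $f>0$ and $1<c\le d$ be constants with $c^{1-\eps}\ge d^\alpha$. Let $s_n=n^{\alpha+o(1)}$ be integers with $p_ns_n\ge c$. Suppose that $m_T/s_n^2\pto\infty$, and that w.h.p.
\[
f_n(s_n)\ge f\qquad\text{and}\qquad nq_n+p_n\max_{K\in T_n}|K|\le d.
\]
Then Algorithm~\ref{alg} with level $\hat\gamma$ achieves weak recovery.
\end{theorem}

\begin{example}\label{ex:CMSW}
Take uniform labels on $k_n\sim n^\chi$ communities, where $0<\chi<1$. Let $p_nn/k_n\to d\lambda$ and $nq_n\to d(1-\lambda)$. W.h.p.\ all sizes are $(1+o(1))n^{1-\chi}$. The inequality $d\lambda>d^{1-\chi}$ is equivalent to
\[
d\lambda^{1/\chi}>1,
\]
and it implies $d\lambda>1$. Under this condition, Theorem~\ref{thm:sparse} applies for small $\eps$, with constants slightly below $d\lambda$ and slightly above $d$.

We also obtain positive overlap with the true labels, which is the criterion in \cite{CMSW}. Indeed, since $C_n\preceq T_n$ and $m_C=\Omega(m_T)$, there are $\Omega(k_n)$ blocks of size $\Omega(n/k_n)$, and each community contains $O(1)$ of them. It suffices to give distinct labels to the $k_n$ largest blocks.
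\end{example}

\begin{example}
Question~1 of \cite{CGV} asks whether the exact threshold for efficient weak recovery, in terms of $p_n-q_n$, is the solution $\lambda_c$ of
\[
\sup_{r\ge1}\frac{n\lambda_c^{2r}}{k_n\lambda_c^r+k_n^2q_n^r}=1.
\]
The answer is no. Take $k_n\sim n^{2/3}$ and $q_n=20/n$. The asymptotic formula in \cite{CGV} gives $\lambda_c\sim(4q_n)^{1/3}>4.3\,n^{-1/3}$. However, Example~\ref{ex:CMSW} gives weak recovery already at $p_n=3n^{-1/3}$, because $3>23^{1/3}$.
\end{example}

\section{Recovery of Power-law Partitions}\label{sec:power}

We use the construction of \cite{GD}. Let $\tau>2$, and let $Y_1,\dots,Y_{k_n}$ be independent with $\P(Y_a>y)=y^{-\tau}$ for $y\ge1$. A \emph{power-law partition} is a multinomial partition with label probabilities $\Pi_a=Y_a/\sum_jY_j$. Its smallest communities have expected size about
\[
\bar s_n=\frac{\tau-1}\tau\cdot\frac n{k_n}.
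\]
For $q_n=O(1/n)$, the results of \cite{GD} require $k_n\gg\max\{\sqrt n,n^{1/(\tau-1)}\}$. They also require $p_n^2\bar s_n\ge3\log n$ for exact recovery, and $p_n^2\bar s_n\ge3\log(n/k_n)$ for almost exact recovery. Their weak recovery result is for constant $p_n$ and linear $k_n$. The following corollary improves all three statements.

\begin{corollary}\label{cor:power}
Let $T_n$ be a power-law partition with $n^{2\eps}\le k_n\le n$. Let $q_n=O(1/n)$ and $q_n\le p_n$, fix $\eta\in(0,1)$, and run Algorithm~\ref{alg} with level $\hat\gamma$.
\begin{enumerate}
\item If $p_n\bar s_n\ge(1+\eta)\log n$, it achieves exact recovery. If $p_n\bar s_n\le(1-\eta)\log n$ and $\bar s_n\gg\log n$, no estimator does.
\item If $p_n\bar s_n\to\infty$, it achieves almost exact recovery. If $p_n\bar s_n=O(1)$ and $\bar s_n\to\infty$, no estimator does.
\item If $p_n\bar s_n=\Omega(1)$, it achieves weak recovery.
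\end{enumerate}
\end{corollary}

\begin{proof}
By the law of large numbers, $n\Pi_a=(1+o_\P(1))\bar sY_a$ uniformly in $a$, and
\[
Q:=n^2\sum_a\Pi_a^2=(1+o_\P(1))\,k\bar s^2\,\E[Y_1^2].
\]
Given $\Pi$, the count $m_T$ has mean $(1+o(1))Q/2$ and variance at most $Q+n^3\sum_a\Pi_a^3\le Q+Q^{3/2}$. Hence $m_T/(k\bar s^2)$ converges in probability to a positive constant, and $1\ll m_T\ll n^2$. In the three positive statements we have $p=\Omega(n^{2\eps-1})$, so Lemma~\ref{lem:level} applies. Assumption~\ref{ass} therefore holds for any $s_n\le n$ such that $ps_n$ exceeds a large constant.

For exact recovery, let $p'=(1-\eta')p$, where $\eta'>0$ satisfies $(1-\eta')(1+\eta)>1$. Then
\[
\E\Big[\sum_K|K|(1-p')^{|K|}\ \Big|\ \Pi\Big]\le n\max_a(1-p'\Pi_a)^{n-1}\le ne^{-(1-o_\P(1))p'\bar s}\pto0.
\]
This gives \eqref{eq:exact}. Since $1-p'\ge e^{-p/\eta'}$, it also gives $p\min_K|K|\pto\infty$. So a suitable $s_n$ exists, and Theorem~\ref{thm:exact} applies.

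For almost exact recovery, take $1/p\ll s_n\ll\bar s$. The communities smaller than $s_n$ contain at most $ks_n^2=o_\P(m_T)$ pairs, so Theorem~\ref{thm:almost} applies.

For weak recovery, take $s_n=y\bar s$ for a large constant $y$. W.h.p.\ a positive fraction of the labels have $n\Pi_a\ge2s_n$. Given $\Pi$, each such label is drawn at least $s_n$ times with probability at least $1/2$, and these events are pairwise negatively correlated. So w.h.p.\ there are $\Omega(k)$ communities of size at least $s_n$, and $f_n(s_n)=\Omega(1)$. Now apply Theorem~\ref{thm:weak} with $\zeta=1/2$.

In both negative statements, $\bar s\to\infty$ and $p\to0$. By Chebyshev's inequality, w.h.p.\ most labels with $Y_a\in[1+\eta/3,1+2\eta/3]$ give communities with sizes in $[\bar s,(1+\eta)\bar s]$. There are $\Omega(k)$ such communities. In the first statement, each of them has $\mu_K\ge\bar s\,n^{-1+\eta^2-o(1)}$, so Theorem~\ref{thm:exact-lower} applies. In the second, they contain a positive fraction of the internal pairs, so Theorem~\ref{thm:almost-lower} applies.
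\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

Under Assumption~\ref{ass}, the obstacle to exact and almost exact recovery is the presence of vertices with no neighbor in their own community, and there is no computational gap. Several questions remain.

\medskip\noindent
\textbf{Running time.} We have not tried to optimize the exponent in Lemma~\ref{lem:time}, and the algorithm as stated is too slow for experiments. It would be useful to reach the same thresholds in nearly linear time when $q_n=O(1/n)$.

\medskip\noindent
\textbf{Very small communities.} Theorem~\ref{thm:weak} allows bounded sizes but needs $p_ns_n\ge D_0$. It does not contain the result of \cite{GD} on bounded sizes, which applies to communities with as few as four vertices.

\medskip\noindent
\textbf{The computational threshold.} We prove no hardness result at $d\lambda^{1/\chi}=1$, and we do not know whether this is the exact threshold for $\chi>1/2$. For $\chi<1/2$, the Kesten--Stigum condition of \cite{CMSW} is weaker than ours. For uniform labels and rational density exponents, \cite{CGV} loses only a polylogarithmic factor where \eqref{eq:LD} loses a small power. It is open whether either feature extends to arbitrary partitions.

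\appendix

\section{Proofs for Section~\ref{sec:algo}}

In this appendix we condition on $T_n$ and take $n$ large.

\subsection{Proofs of Lemmas~\ref{lem:time} and~\ref{lem:level}}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
A window is specified by a list of choices. There are at most $n^3+1$ choices for $W_0$, and at most $|\D_n|(R+1)n\le n^2$ for each step. So there are at most $n^{2R+4}$ lists.

Fix a test graph, two vertices $u,v$ and $L\le n$. We check \eqref{eq:link} by enumerating paths, stopping as soon as a count exceeds $M\le n^4$. If \eqref{eq:link} holds, there are at most $w_{L-1}(u)\le M$ paths of length at most $L$ from $u$ to $v$, and we try all $\kappa$-tuples of them. The total time is $n^{O(R+\kappa)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
We have $\hat\gamma\le2(|E|+1)n^{-2}\log n$ and $\E|E|\le n^2q+pm_T$, so the upper bound follows from Markov's inequality. The lower bound is trivial if $n^2q\le\log n$. Otherwise $|E|$ dominates a $\Bin(N,q)$ variable with diverging mean, so w.h.p.\ $|E|\ge Nq/2$. The last statement follows by substitution.
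\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}

\begin{lemma}\label{lem:switch}
Let $F$ be a random graph on a fixed subset of $[n]$. Suppose that its edges are independent, and that each external pair is present with probability at most $q'\le1/2$. If $u$ and $v$ lie in different communities, then for all $\Delta$ and $M$,
\[
\P\big(u,v\text{ are $M$-linked in }F^{\le\Delta}\big)\le\big(2q'M(1+\log n)\big)^\kappa.
\]
\end{lemma}

\begin{proof}
For a graph $F'$, let $r_u(x)$ be the number of vertices that are at most as far from $u$ as $x$ is, with distances taken in $(F')^{\le\Delta}$. Put $r_u(x)=\infty$ if $x$ cannot be reached from $u$. Define $r_v$ in the same way. Call an ordered pair $(x,y)$ \emph{cheap for $F'$} if $r_u(x)r_v(y)\le M$. The $j$th closest vertex to $u$ has $r_u\ge j$, and at most $M/j$ vertices have $r_v\le M/j$. So there are at most $M(1+\log n)$ cheap pairs.

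Let $F$ be an outcome in which $u$ and $v$ are $M$-linked, and fix $L$ and the $\kappa$ paths. The $j$th path, traversed from $u$, contains an external edge $(x_j,y_j)$. Delete these $\kappa$ distinct edges to obtain $F'$. Their endpoints already had degree at most $\Delta$, and no other degree changes. Hence $(F')^{\le\Delta}$ is $F^{\le\Delta}$ with these edges removed.

The paths are edge-disjoint, so the segments from $u$ to $x_j$ and from $y_j$ to $v$ survive. If the first has length $i$, the second has length at most $L-1-i$. Therefore, in $F'$,
\[
r_u(x_j)\,r_v(y_j)\le w_i(u)\,w_{L-1-i}(v)\le M,
\]
where the path counts are those of $F^{\le\Delta}$.

Thus $F$ is obtained from $F'$ by adding $\kappa$ pairs that are cheap for $F'$. Each $F'$ arises from at most $(M(1+\log n))^\kappa$ outcomes $F$. Each such outcome is at most $(q'/(1-q'))^\kappa\le(2q')^\kappa$ times as likely as $F'$. Summing over $F'$ proves the lemma.
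\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Fix $V$, $\gamma\ge q$, $\sigma$, $\Delta$, an external pair $uv$, and a list of choices that defines a window $W$. Condition on all colors, and on the edges and marks of the pairs of color at most $R$. Then $W$ is fixed, and Lemma~\ref{lem:switch} applies to $G_{R+1,\sigma}[W]$ with $q'=\sigma q$. It also applies to $G[V]$, with $q'=q$ and $\Delta=n$. In both cases the probability of a link is at most
\[
\big(2n^{-\eps/2}(1+\log n)\big)^\kappa\le n^{-\eps\kappa/4}\le n^{-5R/2}.
\]
There are at most $n^{2R+9}$ cases in total. So, with probability $1-O(1/n)$, no link graph has an external edge.

In Step~2, the components $A$ of $\cL_\gamma([n]\setminus\{v\})$ are independent of the edges at $v$. If $A$ is disjoint from the community of $v$, then $v$ has $\Bin(|A|,q)$ neighbors in $A$. This number reaches $x=\lceil\kappa+n^{\eps/2}\gamma|A|\rceil$ with probability at most $(e|A|q/x)^x\le(en^{-\eps/2})^\kappa$. A union bound over $v$, $A$ and $\gamma$ completes the proof.
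\end{proof}

\subsection{Proof of Proposition~\ref{prop:giant}}

\begin{lemma}\label{lem:expansion}
Let $H\sim\ER(s,D/s)$ have vertex set $K$, where $s\ge D\to\infty$. Put
\[
m=\Big\lceil\frac{s\log D}D\Big\rceil,\qquad h=\frac s{8m},\qquad L=\Big\lceil\frac{\log s}{\log h}\Big\rceil+1,
\]
so that $m=o(s)$ and $D/(16\log D)\le h\le D$. With probability $1-e^{-\omega(s)}$, all of the following hold.
\begin{enumerate}
\item[(a)] Every $X\subseteq K$ with $|X|\ge m$ satisfies $|K\setminus\Gamma_H(X)|\le s/\sqrt{\log D}$.
\item[(b)] For every $Y\subseteq K$ with $|Y|\ge s/2$, there is a set $B(Y)$ of fewer than $m$ vertices such that $|\Gamma_H(X)\cap Y|\ge h\min\{|X|,m\}$ for all $X\subseteq K\setminus B(Y)$.
\item[(c)] For every $Y\subseteq K$ with $|Y|\ge2s/3$, all but at most $m$ vertices $u\in Y$ have the following property: the ball of radius $L$ around $u$ in $H[Y]$ misses at most $s/\sqrt{\log D}$ vertices of $Y$.
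\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there are two disjoint sets with no edge between them, one of size $m$ and one of size at least $s/\sqrt{\log D}-m\ge s/(2\sqrt{\log D})$. This has probability at most $4^s\exp(-s\sqrt{\log D}/2)=e^{-\omega(s)}$. We deduce (b) and (c) from (a).

For (b), let $B$ be a largest subset of $K$ with $|B|\le2m$ and $|\Gamma_H(B)\cap Y|\le h|B|$. The empty set qualifies, so $B$ exists. Since $|\Gamma_H(B)\cap Y|\le s/4$, part (a) forces $|B|<m$. Let $X\subseteq K\setminus B$ with $1\le|X|\le m$. By maximality, $|\Gamma_H(B\cup X)\cap Y|>h(|B|+|X|)$, and so $|\Gamma_H(X)\cap Y|>h|X|$. For larger $X$, pass to a subset of size $m$.

For (c), put $Y_{L-1}=Y$ and define $Y_{i-1}=Y\setminus B(Y_i)$ for $i=L-1,\dots,1$. Each of these sets has size at least $|Y|-m\ge s/2$. Let $u\in Y_0$. By (b) and induction on $i$, at least $\min\{h^i,m\}$ vertices of $Y_i$ are within distance $i$ of $u$ in $H[Y]$. For $i=L-1$ this minimum is $m$, and (a) gives the claim.
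\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
If no $D_0$ existed, there would be a sequence of counterexamples with $p|K|\to\infty$, and hence $n\to\infty$. So it suffices to prove the conclusion eventually along any sequence with $p|K|\to\infty$. Replace $K$ by $K\cap V$, let $s$ be its size, and put $\theta=\log(ps)/\log s\in(0,1]$. Removing one vertex changes $\theta$ by a factor $1+o(1)$, so \eqref{eq:LD} gives
\begin{equation}\label{eq:theta}
nq\le n^{(1-\eps+o(1))\theta}.
\end{equation}

We shall apply Lemma~\ref{lem:expansion} to a bounded number of subgraphs of $G[K]$. Each consists of the edges with a given color and with marks in a given deterministic interval, so it is an Erd\H os--R\'enyi graph. Let $\cI_K$ be the event that the conclusions of the lemma hold for all of them. Then $\P(\cI_K^c)=e^{-\omega(s)}$.

\medskip\noindent
\textbf{Step 0: upper bounds on edge counts.}
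For $A\subseteq V$ and $A'\subseteq K$, let $e_{t,\sigma}(A,A')$ be the number of edges of $G_{t,\sigma}$ with one end in $A$ and the other in $A'$. We claim that, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:count}
e_{t,\sigma}(A,A')\le6\sigma|A'|\big(p|A\cap K|+q|A|\big)+\log^2n
\end{equation}
holds simultaneously for all $t$ and $\sigma$ and all of the following sets. The set $A'$ is $K$ or a single vertex of $K$. The set $A$ is $W$ or $W\cap K$, where $W$ is $V$ or a window of depth less than $t$.

To see this, condition on all colors, and on the edges and marks of colors below $t$. The sets are then fixed. The count is a sum of independent indicators whose mean is at most $\sigma|A'|(p|A\cap K|+q|A|)$. By the Chernoff bound, such a sum exceeds $x$ with probability at most $2^{-x}$ whenever $x$ is at least six times its mean. There are polynomially many cases, so the claim follows.

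From now on we assume $\cI_K$ and \eqref{eq:count}, and the argument is deterministic.

We record one consequence. Let $W$ be as above, and suppose that $\bar d\ge\sigma(ps+q|W|)$ and $\bar d\to\infty$. Put
\[
g=1+s^{-1}\log^2n,\qquad\Delta(\bar d)=\min\{n,\lceil g\bar d\log\bar d\rceil\}.
\]
By \eqref{eq:count}, the degrees in $G_{t,\sigma}[W]$ of the vertices of $K\cap W$ sum to at most $12sg\bar d$. Hence
\begin{equation}\label{eq:trunc}
(G_{t,\sigma}[W])^{\le\Delta(\bar d)}\text{ contains all but $o(s)$ vertices of }K\cap W.
\end{equation}
Also $\log s\cdot\log g=o(\log n)$, as one sees by treating $s\le\log^3n$ and $s>\log^3n$ separately. Therefore
\begin{equation}\label{eq:power}
\Delta(\bar d)^L\le n^{o(1)}\,\bar d^{\,(1+o(1))L}\qquad\text{whenever }L=O(\log s).
\end{equation}

\medskip\noindent
\textbf{Step 1: finding a window.}
We show that some window $W$ satisfies
\begin{equation}\label{eq:window}
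|K\setminus W|=o(s)\qquad\text{and}\qquad q|W|\le ps.
\end{equation}
If $nq\le ps$, take $W=V$. So assume $nq>ps$.

\smallskip\noindent
\emph{The case $\theta\le\eps/4$.}
Let $\Delta=\Delta(2nq)$, and let $Y$ be the set of vertices of $K$ that belong to $G_{0,1}^{\le\Delta}$. By \eqref{eq:trunc}, $|Y|=s-o(s)$. Apply Lemma~\ref{lem:expansion}(c) to $G_{0,1}[K]$, with $D=ps/(R+2)$. It gives a ball $W$ of $G_{0,1}^{\le\Delta}$, of radius $L$, with $|K\setminus W|=o(s)$.

Since $\log h\sim\log(ps)$, we have $\theta L\le1+2\theta+o(1)$. By \eqref{eq:theta} and \eqref{eq:power},
\[
q|W|\le2q\Delta^L\le n^{-1+o(1)}(nq)^{(1+o(1))(L+1)}\le n^{-1+(1-\eps)(1+3\theta)+o(1)}\le n^{-\eps/4+o(1)}.
\]
This proves \eqref{eq:window}.

\smallskip\noindent
\emph{The case $\theta>\eps/4$.}
Now $\eps\theta>4/b$. Let $\beta$ be the multiple of $1/b$ with $\theta-2/b<\beta\le\theta-1/b$. Then $0<\beta<1$ and $(1-\eps)\theta<\beta-2/b$. By \eqref{eq:theta},
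\begin{equation}\label{eq:q}
q\le\nu^{\beta-1}n^{-2/b+o(1)}\qquad\text{for all }1\le\nu\le n.
\end{equation}
Choose $\sigma\in\D_n$ so that $D=\sigma ps/(R+2)$ lies between $s^\beta\log^2s$ and $2s^\beta\log^2s$. This is possible because $ps\ge s^{\beta+1/b}$. We use Lemma~\ref{lem:expansion} for the graphs $G_{t,\sigma}[K]$, $1\le t\le R$. The parameters satisfy
\[
h\ge s^\beta,\qquad m\le s^{1-\beta}/8,\qquad\sigma p\le n^{o(1)}s^{\beta-1}.
\]

\smallskip\noindent
\emph{Claim.} Let $W$ be a window of depth $t_0\le R-b$ with $|K\setminus W|=o(s)$ and $q|W|>ps$. Then there is a window $W'$ of depth at most $t_0+b$ with $|K\setminus W'|=o(s)$ and $|W'|\le n^{-1/b}|W|$.

\smallskip
Starting from $V$, apply the claim until \eqref{eq:window} holds. This takes fewer than $b$ rounds, since $b$ rounds would leave at most one vertex. As $R=b^2$, the depth condition is met throughout.

To prove the claim, put $\nu=|W|$, and note that $\nu>ps/q\ge n^\eps s$. Let $z_0=1$. If $z_{i-1}+\beta\le1$, put $z_i=z_{i-1}+\beta$ and let step $i$ be a backbone step. Otherwise put $z_i=z_{i-1}+\beta-1$ and let step $i$ be a hair step. Then $z_i\in\{1/b,2/b,\dots,1\}$ and $z_i\equiv i\beta\pmod1$. So the least $r\ge1$ with $z_r=1$ is at most $b$, and step $r$ is a backbone step.

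Let $F_i=G_{t_0+i,\sigma}$. Put $Y_r=K\cap W$ and $Y_{i-1}=Y_i\setminus B(Y_i)$, where $B(Y_i)$ is given by Lemma~\ref{lem:expansion}(b) for $F_i[K]$. All these sets have size $s-o(s)$. We construct windows $U_0=W,U_1,\dots,U_r$, where $U_i$ has depth $t_0+i$, such that for $0\le i<r$,
\begin{equation}\label{eq:inv}
|U_i\cap Y_i|\ge\tfrac12s^{z_i},\qquad|U_i\cap K|\le n^{o(1)}s^{z_i},\qquad|U_i|\le\nu^{z_i}.
\end{equation}
These bounds hold for $i=0$. Assume them for $i-1$, and put $X=U_{i-1}\cap Y_{i-1}$.

Suppose that step $i$ is a hair step. By Lemma~\ref{lem:expansion}(b), every vertex of $X$ has at least $h$ neighbors in $F_i[K]$. So some $v\in K$ has at least $h|X|/s\ge s^{z_i}/2$ neighbors in $X\subseteq Y_i$. Let $U_i=U_{i-1}\cap\Gamma_{F_i}(v)$, which satisfies the first bound. Apply \eqref{eq:count} with $A'=\{v\}$, once with $A=U_{i-1}\cap K$ and once with $A=U_{i-1}$. Using \eqref{eq:q}, we get
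\[
|U_i\cap K|\le n^{o(1)}s^{z_i},\qquad|U_i|\le n^{o(1)}s^{z_i}+n^{-2/b+o(1)}\nu^{z_i}\le\nu^{z_i}.
\]
The last inequality holds because $(\nu/s)^{z_i}\ge n^{\eps/b}$.

Suppose that step $i$ is a backbone step. Make it inside $W$, with $\Delta=\lfloor\nu^\beta n^{-1/b}\rfloor$. Then
\[
|U_i|\le\Delta|U_{i-1}|\le n^{-1/b}\nu^{z_i}.
\]
By \eqref{eq:count} with $A=U_{i-1}$ and $A'=K$, and by \eqref{eq:q},
\[
|U_i\cap K|\le n^{o(1)}s^{z_i}+s\nu^{z_i-1}\le n^{o(1)}s^{z_i}.
\]
By \eqref{eq:count} again, each vertex of $K$ has at most $12q\nu+\log^2n$ neighbors in $W$ in the graph $F_i$. This is at most $\Delta$, since $q\nu\ge1$ and, by \eqref{eq:q}, $\Delta\ge n^{1/b-o(1)}q\nu$. Hence $U_i\supseteq\Gamma_{F_i}(X)\cap W$.

If $i<r$, then $z_i\le1-1/b$, and Lemma~\ref{lem:expansion}(b) gives $|U_i\cap Y_i|\ge\min\{s^{z_i}/2,s/8\}=s^{z_i}/2$. This completes the induction for \eqref{eq:inv}. If $i=r$, then $|X|\ge s^{1-\beta}/2\ge m$, and Lemma~\ref{lem:expansion}(a) gives $|K\setminus U_r|=o(s)$. So $W'=U_r$ proves the claim.

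\medskip\noindent
\textbf{Step 2: links inside the window.}
Let $W$ satisfy \eqref{eq:window}. Choose a new rate $\sigma\in\D_n$ with
\[
\tfrac12\min\{ps,\log n\}\le\sigma ps\le\min\{ps,\log n\}.
\]
Put $\bar d=2\sigma ps$ and $\Delta=\Delta(\bar d)$, and consider the test graph $H=(G_{R+1,\sigma}[W])^{\le\Delta}$. By \eqref{eq:trunc}, the set $Y$ of its vertices that lie in $K$ has size $s-o(s)$.

Divide the mark interval $[0,\sigma]$ into $\kappa$ equal parts. This splits $G_{R+1,\sigma}[K]$ into $\kappa$ edge-disjoint graphs, each distributed as $\ER(s,D/s)$ with $D=\sigma ps/(\kappa(R+2))$. Apply Lemma~\ref{lem:expansion}(c) to each of them. We find a vertex $u\in Y$ that is joined to all but $o(s)$ vertices $v\in Y$ by $\kappa$ edge-disjoint paths in $H$, each of length at most $L$.

It remains to check \eqref{eq:link}. The graph $H$ has maximum degree at most $\Delta$, so $w_i\le2\Delta^i$. Moreover $\bar d=h^{1+o(1)}$ and $h^L\le sh^2\le s\log^2n$. By \eqref{eq:power},
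\[
w_i(u)\,w_{L-1-i}(v)\le4\Delta^L\le n^{o(1)}s\le\frac{n^{\eps/2}s}{\log n}\le\frac{n^{\eps/2}}{\sigma p}=\frac{n^{-\eps/2}}{\sigma\gamma^*}.
\]
So $u$ is adjacent in $\cL_{\gamma^*}(V)$ to $s-o(s)$ vertices of $K$.
\end{proof}

\section{Proofs for General Partitions (Section~\ref{sec:recovery})}\label{app:B}

In the proofs of the positive results, we condition on $T_n$ and assume that it satisfies the stated hypotheses, which it does w.h.p. We also discard the event that the conclusion of Theorem~\ref{thm:refine} fails. Under Assumption~\ref{ass}, w.h.p.\ $\cL_{\gamma_n}(V)$ contains $\cL_{\gamma^*}(V)$ for every $V$, where $\gamma^*=n^{-\eps}p$ is deterministic.

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Put $p'=(1-\eta)p$ and $\zeta=\eta^2/8$. Let $v$ belong to a community $K$ of size $s\ge s_n$. Let $A_v$ be a largest intersection of $K$ with a component of $\cL_{\gamma^*}([n]\setminus\{v\})$. By Proposition~\ref{prop:giant},
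\[
\P\big(|A_v|<(1-\zeta)s\big)\le e^{-s/\zeta}+n^{-2}\le(1-p')^s+n^{-2},
\]
because $e^{-1/\zeta}\le\eta\le1-p'$.

The set $A_v$ is independent of the edges at $v$. Put $x=\kappa+n^{-\eps/2}ps$, which is $o(ps)$ uniformly in $K$. Given that $|A_v|\ge(1-\zeta)s$, let $J$ be the number of neighbors of $v$ in $A_v$. Markov's inequality for $(\eta/2)^J$ gives
\[
\P(J\le x)\le(2/\eta)^x\big(1-(1-\eta/2)p\big)^{(1-\zeta)s}.
\]
We have $e^{-2p/\eta}\le1-(1-\eta/2)p\le(1-p')e^{-\eta p/2}$. So for large $n$ the right side is at most
\[
(1-p')^s\exp\Big(o(ps)-\frac{\eta ps}2+\frac{2\zeta ps}\eta\Big)\le(1-p')^s.
\]
By \eqref{eq:exact} and a union bound, w.h.p.\ every vertex $v$ of a non-singleton community has $|A_v|\ge(1-\zeta)s$ and $J>x$.

The component $A$ of $\cL_{\gamma_n}([n]\setminus\{v\})$ that contains $A_v$ lies in $K$, by Theorem~\ref{thm:refine}. Its threshold in Step~2 of the algorithm is therefore at most $x$, and $v$ is joined to all of $A_v$. Since $\zeta<1/2$, any two sets $A_v,A_{v'}$ with $v,v'\in K$ intersect. So $K$ is connected in $G^*$. Together with $C_n\preceq T_n$, this gives $C_n=T_n$.

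The last assertion of the theorem follows by bounding the sum in \eqref{eq:exact} by $ne^{-(1-\eta)ps_n}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:almost} and~\ref{thm:weak}}

\begin{proof}
Theorem~\ref{thm:almost} follows from Theorem~\ref{thm:weak}, since $\zeta$ is arbitrary. To prove the latter, apply Proposition~\ref{prop:giant} with $V=[n]$ and $\zeta'=\zeta/3$ to each community of size at least $s_n$. The events $\cI_K$ are independent. Hence
\[
\sum_{K:\,|K|\ge s_n}\binom{|K|}2\mathbf 1\{\cI_K^c\}
\]
has mean at most $\zeta'f_n(s_n)m_T$ and variance at most $\sum_K\binom{|K|}2^2e^{-|K|}\le m_T$. Since $m_T\to\infty$, the sum is at most $(\zeta'f_n(s_n)+o_\P(1))m_T$.

With probability at least $1-1/n$, each of these communities for which $\cI_K$ holds has all but at most $\zeta'|K|$ of its vertices in one component of $\cL_{\gamma^*}([n])$. That component contains at least $(1-2\zeta')\binom{|K|}2$ pairs of $K$. Therefore
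\[
m_C/m_T\ge(1-3\zeta')f_n(s_n)-o_\P(1),
\]
and \eqref{eq:rho} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact-lower} and~\ref{thm:almost-lower}}

In both theorems we may assume $0<p<1$, or $p=q=0$, in which case the following reduction is not needed. Let $G'$ be the graph of internal edges. Keep each edge of $G'$ with probability $(p-q)/(p(1-q))$, and add an independent copy of $\ER(n,q)$. The result has the same joint law with $T$ as $G$. So we may assume that the estimator $C$ observes $G'$ and independent randomness.

Let $Z$ be the set of isolated vertices of $G'$, and let $\pi$ be a uniform permutation of $Z$ that fixes all other vertices. Such a permutation preserves $G'$. By exchangeability, it therefore preserves the conditional law of $T$ given $G'$. Hence
\begin{equation}\label{eq:sym}
(C,\pi T)\text{ has the same law as }(C,T).
\end{equation}

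Given $T$, the counts $|Z\cap K|$ are independent with means $\mu_K$. For $|K|=s\ge2$,
\begin{equation}\label{eq:var}
\mathrm{Var}\,|Z\cap K|\le\mu_K+s(s-1)p(1-p)^{2s-3}=\mu_K\big(1+(s-1)p(1-p)^{s-2}\big)\le2\mu_K.
\end{equation}
For singletons the variance is zero.

\begin{proof}[Proof of Theorem~\ref{thm:exact-lower}]
Sort the non-singleton communities by decreasing $\mu_K$, and place them alternately in two groups. In each group, the $\mu_K$ sum to at least $(\sum_K\mu_K-\max_K\mu_K)/2$. By \eqref{eq:var}, the number of vertices of $Z$ in each group tends to infinity in probability.

Fix one such vertex $v$ in the second group. Swapping $v$ with the different vertices of $Z$ in the first group gives different partitions. So the orbit of $T$ under the permutations of $Z$ has size $J\pto\infty$. Given $(G',T,C)$, the partition $\pi T$ is uniform on this orbit. By \eqref{eq:sym}, $\P(C=T)=\P(C=\pi T)\le\E[1/J]\to0$.
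\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-lower}]
Suppose that $\rho(C,T)\pto1$, and write $T'=\pi T$. By \eqref{eq:sym}, also $\rho(C,T')\pto1$. The coefficient $\rho$ is the inner product of two unit vectors, so $\rho(T,T')\pto1$. Since $m_{T'}=m_T$, we have $\rho(T,T')\le m_{TT'}/m_T$. Therefore $m_{TT'}/m_T\pto1$.

Now condition on a partition $T$ that satisfies the hypotheses. The communities smaller than $A/p$ contain at least $\eta m_T$ pairs and at most $nA/(2p)$ pairs. So $2m_T/n\le A/(\eta p)$. Also $1-p\ge e^{-p/\eta}$. With $c_0=e^{-A/\eta^2}$, Jensen's inequality gives
\[
\E|Z|\ge n(1-p)^{2m_T/n}\ge c_0n.
\]
By \eqref{eq:var}, w.h.p.\ $|Z|\ge c_0n/2$.

Let $ij$ be a pair in a community smaller than $A/p$. Then $\P(i\in Z)\ge c_0$. Given $G'$ with $i\in Z$, and given $\pi^{-1}(j)$, the vertex $\pi^{-1}(i)$ is uniform on at least $|Z|-1$ vertices. So $ij$ is internal for $T'$ with probability at most $\max_K|K|/(|Z|-1)$. This is $o(1)$ when $|Z|\ge c_0n/2$, because $m_T\ll n^2$. Consequently $\E[m_{TT'}]\le(1-\eta c_0+o(1))m_T$, a contradiction.
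\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

\begin{lemma}\label{lem:paths}
Fix $c>1$ and $\xi>0$. There is a constant $c_0>0$ such that, for large $s$ and all $p\ge c/s$, the following has probability at least $c_0$: two given vertices $u,v$ of $\ER(s,p)$ are joined by $\kappa$ edge-disjoint paths of length at most $(1+\xi)\log s/\log c$.
\end{lemma}

\begin{proof}
By monotonicity we may take $p=c/s$. Choose $c'\in(1,c)$ with $\log c/\log c'<1+\xi$. Put $a=\lceil c's/c\rceil$ and $\mu=ap\in[c',c]$. Let $\ell$ be the least integer with $\mu^\ell\ge2\sqrt s\log s$.

With probability bounded away from zero, $u$ and $v$ have disjoint sets of $\kappa$ neighbors each, not containing $u$ or $v$. Declare $u$, $v$ and these $2\kappa$ roots to be used. From each root in turn, grow a tree for $\ell$ generations. To expand a vertex, examine its pairs with exactly $a$ unused vertices, and declare the neighbors found to be used. No pair is examined twice.

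As long as $a$ unused vertices remain, the trees can be coupled with independent Galton--Watson trees with offspring law $\Bin(a,p)$. Their expected total size is $O(\sqrt s\log s)$, so w.h.p.\ this remains true throughout. The size of generation $\ell$ has mean $\mu^\ell$ and variance at most $\mu^{2\ell}/(\mu-1)$. By the Paley--Zygmund inequality, with probability bounded away from zero, all $2\kappa$ trees have at least $\sqrt s\log s$ vertices in generation $\ell$.

No pair of vertices in generation $\ell$ has been examined. So the $j$th tree of $u$ and the $j$th tree of $v$ are joined by an edge between their last generations, except with probability at most $e^{-c\log^2s}$. This gives $\kappa$ edge-disjoint paths of length $2\ell+3\le(1+o(1))\log s/\log c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $L=\lfloor(1+\eps/4)\log s_n/\log c\rfloor$. For a community $K$ with $|K|\ge s_n$, let $P_K$ be the number of its pairs that are joined in $G[K]$ by $\kappa$ edge-disjoint paths of length at most $L$. Applying Lemma~\ref{lem:paths} to a subset of $K$ of size $s_n$ that contains the pair, we get $\E[P_K]\ge c_0\binom{|K|}2$.

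The variables $P_K$ are independent. Since $|K|\le d/p\le ds_n$, each of them is $O(s_n^2)=o(m_T)$. By Chebyshev's inequality, w.h.p.
\[
\sum_KP_K\ge c_0fm_T/2.
\]

Every vertex has expected degree at most $d$. So the expected number of self-avoiding paths of length $i$ from a given vertex of $G$ is at most $d^i$, and $\E[w_i(u)]\le Ld^i$ for $i<L$. Call $u$ \emph{heavy} if $w_i(u)>L^3d^i$ for some $i<L$. By Markov's inequality this has probability at most $1/L$. Hence only $o_\P(m_T)$ internal pairs contain a heavy vertex.

If neither $u$ nor $v$ is heavy, then $\alpha\log d\le(1-\eps)\log c$ gives
\[
w_i(u)\,w_{L-1-i}(v)\le L^6d^L\le n^{(1+\eps/4)(1-\eps)+o(1)}\le n^{1-3\eps/4+o(1)}.
\]
By Lemma~\ref{lem:level}, w.h.p.\ $q\le\hat\gamma\le n^{-1+o(1)}$, so this bound is at most $n^{-\eps/2}/\hat\gamma$. Thus all but $o_\P(m_T)$ of the pairs counted by $\sum_KP_K$ are linked in the test graph $G$ itself. It follows that w.h.p.\ $m_C\ge c_0fm_T/3$.

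Finally, $C_n\preceq T_n$ w.h.p.\ by Theorem~\ref{thm:refine}, and $m_T\le nds_n=o(n^2)$. Weak recovery follows from \eqref{eq:rho}.
\end{proof}

\end{document}
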